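\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\f}[1]{$\mathbf{(f_{#1})}$}
\newcommand{\fs}{$\mathbf{(f_4^*)}$}

\begin{document}
\title[Two normalized solutions in the plane]{A short proof of the existence of two normalized solutions to mass-mixed NLS equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract.}
Cassani, Huang, Tarsi and Zhong proved that the equation $-\Delta u+\lambda u=f(u)$ in $\R^2$, with $f$ mass subcritical at zero and of critical exponential growth at infinity, has two positive solutions of any small prescribed mass: a ground state and a mountain pass solution. We give a short proof of this theorem. A dilation invariant functional removes the mass constraint, and the mountain pass level is estimated along one explicit segment, without locating the maximum of the energy on it. The argument needs no monotonicity of $f$ and allows a weaker lower bound on $f$ at infinity.

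\smallskip
\noindent\textbf{Keywords.} Normalized solutions, critical exponential growth, mountain pass, Trudinger--Moser inequality.
}

\section{Introduction and main results}

\noindent Given $c>0$, we look for pairs $(u,\lambda)\in H^1(\R^2)\times\R$ such that
\begin{equation}\label{P}
-\Delta u+\lambda u=f(u),\quad u>0\quad\text{in }\R^2,\qquad \int_{\R^2}u^2\,\mathrm dx=c^2 .
\end{equation}
Here $f$ is continuous and vanishes on $(-\infty,0]$. With $F(s):=\int_0^sf$, the solutions are the positive critical points of
\[
I(u):=\frac12\|\nabla u\|_2^2-\int_{\R^2}F(u)\,\mathrm dx
\qquad\text{on}\qquad S_c:=\{u\in H^1(\R^2):\|u\|_2=c\}.
\]
The $L^2$-critical exponent in the plane is $4$. In the mass-mixed case $F$ behaves like a lower power near zero and grows exponentially at infinity. The hypotheses of Cassani, Huang, Tarsi and Zhong \cite{CHTZ} are:
\begin{itemize}
\item[\f1] $f>0$ on $(0,\infty)$ and, for some $p\in(2,4)$, the quotient $f(s)/s^{p-1}$ stays between two positive constants as $s\to0^+$;
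\item[\f2] for some $\alpha_0>0$, as $s\to+\infty$, $f(s)e^{-\alpha s^2}$ tends to $0$ if $\alpha>\alpha_0$ and to $+\infty$ if $\alpha<\alpha_0$;
\item[\f3] $F(s)/(f(s)s)\to0$ as $s\to+\infty$;
\item[\f4] $\liminf_{s\to+\infty}f(s)s\,e^{-\alpha_0s^2}\ge\beta_0>0$;
\item[\f5] $f$ is non-decreasing.
\end{itemize}
We shall not use \f5. In place of \f4, which comes from \cite{FMR}, we only need the following consequence of it (see Section \ref{s:remarks}):
\begin{itemize}
\item[\fs] $\limsup_{s\to+\infty}F(s)e^{-\alpha_0s^2+\varepsilon s}=+\infty$ for every $\varepsilon>0$.
\end{itemize}
For instance, $f(s)=s^{p-1}e^{\alpha_0s^2-\sqrt s}$ satisfies \f1--\f3 and \fs, but not \f4.

\subsection{Main results}
Fix any $\rho\in(0,4\pi/\alpha_0)$ and put
\[
m_c:=\inf\{I(u):u\in S_c,\ \|\nabla u\|_2^2\le\rho\}.
\]

\begin{theorem}\label{t1}
Assume \f1 and \f2. There is $c_0>0$ such that, for $c\in(0,c_0)$, the level $m_c$ is negative and is attained by a local minimizer $u_c$ of $I|_{S_c}$. The function $u_c$ is positive, radial and non-increasing, and solves \eqref{P} with some $\lambda_c>0$.
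\end{theorem}

\begin{theorem}\label{t2}
Assume \f1--\f3. If $c_0$ is small enough, then $u_c$ is a normalized ground state: it has the least energy among all critical points of $I|_{S_c}$.
\end{theorem}

\noindent Let $S_{r,c}$ be the set of radial functions in $S_c$, and define the mountain pass level
\[
M_c:=\inf_{\gamma\in\Gamma_c}\max_{[0,1]}I\circ\gamma,\qquad
\Gamma_c:=\{\gamma\in C([0,1],S_{r,c}):\gamma(0)=u_c,\ I(\gamma(1))<2m_c\}.
\]
This is the level used in \cite{CHTZ}, where the paths are prolonged to $[0,\infty)$ inside $\{I<2m_c\}$. The main theorem is the following.

\begin{theorem}\label{t3}
Assume \f1--\f3 and \fs; in particular, \f1--\f5 suffice. Let $c_0$ and $u_c$ be as in Theorem \ref{t2}. For every $c\in(0,c_0)$, problem \eqref{P} has a second solution $(\bar u_c,\bar\lambda_c)$, with $\bar u_c\in S_{r,c}$, $\bar\lambda_c>0$ and
\[
I(u_c)<0<I(\bar u_c)=M_c<I(u_c)+\frac{2\pi}{\alpha_0}.
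\]
\end{theorem}

\begin{theorem}\label{t4}
In the setting of Theorem \ref{t3}, as $c\to0^+$,
\[
M_c\to\frac{2\pi}{\alpha_0},\qquad \|\nabla\bar u_c\|_2^2\to\frac{4\pi}{\alpha_0},\qquad \int_{\R^2}f(\bar u_c)\bar u_c\,\mathrm dx\to\frac{4\pi}{\alpha_0}.
\]
\end{theorem}

\noindent With \f4 and \f5 in place of \fs, these are Theorems 1.1, 1.2, 1.3 and 1.5 of \cite{CHTZ}. No result of that paper is used below. Its Theorem 1.4, on uniqueness and the limit profile of $u_c$ for $C^1$ nonlinearities, is a separate matter which we do not treat.

\medskip
\noindent We recall the earlier work. For Sobolev critical equations in dimension $N\ge3$, Soave \cite{So} asked whether the local minimizer is accompanied by a second solution. This was settled by Jeanjean and Le \cite{JL} and by Wei and Wu \cite{WW}; see also \cite{CT2}. In the plane, Chen and Tang \cite{CT1} treated $f(u)=\mu|u|^{p-2}u+(e^{u^2}-1-u^2)u$, and general nonlinearities were reached in \cite{CHTZ}. The proof in \cite{CHTZ} builds a Palais--Smale--Pohozaev sequence by Jeanjean's device \cite{Je} of adding a scaling variable. It then estimates $M_c$ through an asymptotic analysis of the maximum point of the energy along a Moser path. That analysis rests on \f5 and on a cancellation supplied by the Pohozaev identity. The constraint can also be removed by treating $\lambda$ as a variable, as in \cite{HT,CGT}, where the growth of $f$ is subcritical.

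We keep the general scheme of \cite{CHTZ} and its compactness threshold, and make two changes. First, we work with the free functional
\begin{equation}\label{J}
J(u):=\frac12\|\nabla u\|_2^2-\frac{c^2}{\|u\|_2^2}\int_{\R^2}F(u)\,\mathrm dx,\qquad u\in H^1(\R^2)\setminus\{0\}.
\end{equation}
The multiplier is built into $J'$, so ordinary Palais--Smale sequences suffice. The quotient in \eqref{J} is familiar from scale invariant Trudinger--Moser inequalities \cite{AT,IMN}, and dilations are used in \cite{WW,CHTZ} to bring test functions back to $S_c$.

Second, we add to $u_c$ a Moser function whose energy is \emph{below} $2\pi/\alpha_0$ by a margin chosen in advance. Its support is so small that the interaction terms cannot use up this margin. Since $u_c$ is positive, the sum is nevertheless high enough to have very negative energy. Placing a bubble on top of a first solution is a classical idea \cite{Ta}, also used in \cite{WW,CHTZ}. For Moser functions with shrinking supports in concave--convex Dirichlet problems, see \cite{GPS}.

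\subsection*{Overview}
Section \ref{s2} contains the standard tools and the properties of $J$. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, and Theorems \ref{t3} and \ref{t4} in Section \ref{s4}.

\subsection*{Notation}
From now on integrals are over $\R^2$, $H^1:=H^1(\R^2)$, and $H^1_r$ is its radial subspace. We write $B_R$ for the disc of radius $R$ centred at $0$, and $u^+:=\max\{u,0\}$. Hypotheses \f1 and \f2 are always in force.

\section{Preliminaries}\label{s2}

\subsection{Remarks on the nonlinearity}\label{s:remarks}
The function $F$ is nonnegative and non-decreasing. Both $F(s)$ and $f(s)s$ are $o(s^2)$ at $0$, and $o(e^{\alpha s^2})$ at $+\infty$ for each $\alpha>\alpha_0$. Under \f3, for every $\varepsilon>0$,
\begin{equation}\label{eps}
F(s)\le\varepsilon f(s)s+C_\varepsilon s^2\qquad(s\in\R).
\end{equation}
In particular, there is $L>0$ with
\begin{equation}\label{L}
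6F(s)\le f(s)s+Ls^2\qquad(s\in\R).
\end{equation}
Finally, \f4 implies \fs, because for large $s$ it gives
\[
F(s)\ge\int_{s-1/s}^sf(t)\,\mathrm dt\ge\frac{\beta_0}{2s^2}\,e^{\alpha_0(s^2-2)}.
\]

\subsection{Functional setting}
We use the following classical facts.
\begin{itemize}
\item[(A)] (Trudinger--Moser inequality \cite{Cao,AT}.) For all $u\in H^1$ and $\alpha>0$, $e^{\alpha u^2}-1$ is integrable. If $\alpha\sigma<4\pi$, then $\int(e^{\alpha u^2}-1)\le C_{\alpha,\sigma}\|u\|_2^2$ whenever $\|\nabla u\|_2^2\le\sigma$.
\item[(B)] (\cite{St}.) The embedding $H^1_r\subset L^3(\R^2)$ is compact.
\item[(C)] (Deformation lemma \cite[Lemma 2.3]{Wi}.) Let $X$ be a Banach space, $\Phi\in C^1(X,\R)$, $S\subset X$, $d\in\R$ and $\varepsilon,\delta>0$. Suppose that $\|\Phi'(u)\|\ge8\varepsilon/\delta$ whenever $|\Phi(u)-d|\le2\varepsilon$ and $\operatorname{dist}(u,S)\le2\delta$. Then there is a continuous map $\eta:X\to X$ which moves points by at most $\delta$, fixes $\{\Phi<d-2\varepsilon\}$ pointwise, and sends $S\cap\{\Phi\le d+\varepsilon\}$ into $\{\Phi\le d-\varepsilon\}$.
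\end{itemize}
As usual, (A) gives $I\in C^1(H^1)$ and $f(u)\in L^q$ for all $u\in H^1$ and $q\in[2,\infty)$. Hence $H^1$ solutions of $-\Delta u+\lambda u=f(u)$ are of class $C^1$. Nonnegative nontrivial ones are positive, by the strong maximum principle.

The next lemma combines the compactness argument of Strauss \cite{St} with a form of Lions' refinement \cite{Li} of (A).

\begin{lemma}\label{conv}
Let $u_n\rightharpoonup u$ in $H^1_r$.
\begin{itemize}
\item[(i)] If \f3 holds and $\int f(u_n)u_n$ is bounded, then $\int F(u_n)\to\int F(u)$.
\item[(ii)] If $\limsup\|\nabla(u_n-u)\|_2^2<4\pi/\alpha_0$, then $\int F(u_n)\to\int F(u)$ and $\int f(u_n)u_n\to\int f(u)u$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), let $g=F$ and $h(s)=f(s)s$. In case (ii), let $g(s)$ be $F(s)$ or $f(s)s$, and $h(s)=e^{\alpha s^2}-1$. Here $\alpha>\alpha_0$ and $\kappa>0$ are chosen so that $\alpha(1+\kappa)^2\limsup\|\nabla(u_n-u)\|_2^2<4\pi$. Since
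\[
|u_n|\le\max\{(1+\kappa)|u_n-u|,\ (1+\kappa^{-1})|u|\},
\]
(A) shows that $\int h(u_n)$ is bounded in this case too.

In both cases $g=o(s^2)$ at $0$ and $g=o(h)$ at $+\infty$. Given $\varepsilon>0$, a cutoff splits $g=g_1+g_2$ with $g_1\in C_c((0,\infty))$ and $0\le g_2\le\varepsilon(s^2+h)$. As $|g_1(s)|\le C|s|^3$, (B) gives $\int g_1(u_n)\to\int g_1(u)$. The integrals of $g_2(u_n)$ and $g_2(u)$ are $O(\varepsilon)$, uniformly in $n$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Removing the constraint}
For $u\ne0$ let $(\Pi u)(x):=u(\|u\|_2\,x/c)$. The map $\Pi$ is a continuous retraction of $H^1\setminus\{0\}$ onto $S_c$ and preserves radial symmetry. Dilations of the plane leave the Dirichlet integral unchanged, so
\begin{equation}\label{Pi}
\|\nabla\Pi u\|_2=\|\nabla u\|_2,\qquad I(\Pi u)=J(u).
\end{equation}
Consequently $m_c=\inf\{J(u):u\neq0,\ \|\nabla u\|_2^2\le\rho\}$. Note also that $J(u)\le I(u)$ if $0<\|u\|_2\le c$. Differentiating \eqref{J}, we find
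\begin{equation}\label{dJ}
J'(u)\varphi=\int\nabla u\cdot\nabla\varphi+\frac{c^2}{\|u\|_2^2}\Big(\lambda(u)\int u\varphi-\int f(u)\varphi\Big),\qquad
\lambda(u):=\frac{2\int F(u)}{\|u\|_2^2}.
\end{equation}
Thus \emph{every nonnegative $u\in S_c$ with $J'(u)=0$ solves \eqref{P} with $\lambda=\lambda(u)>0$}. If $u$ is radial, it is enough that $J'(u)$ vanish on $H^1_r$, by rotation invariance.

\section{Normalized local minimizer}\label{s3}

\subsection{Local minimum structure}
Let $0<\sigma<4\pi/\alpha_0$ and pick $\alpha\in(\alpha_0,4\pi/\sigma)$. Since $F(s)\le C(e^{\alpha s^2}-1)$, (A) provides $K_\sigma>0$, independent of $c$, such that
\begin{equation}\label{low}
J(u)\ge\frac12\|\nabla u\|_2^2-K_\sigma c^2\qquad\text{if }u\ne0,\ \|\nabla u\|_2^2\le\sigma .
\end{equation}
We choose $c_0$ so that
\begin{equation}\label{c0}
2K_\rho c_0^2\le\rho\qquad\text{and, when \f3 is assumed,}\qquad Lc_0^2\le\rho .
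\end{equation}
No further smallness is needed. From now on $c\in(0,c_0)$, so that
\begin{equation}\label{barrier}
J(u)\ge\frac\rho2-K_\rho c^2>0\qquad\text{if }\|\nabla u\|_2^2=\rho .
\end{equation}
If $u\in S_c$ is bounded and nonnegative, then \f1 gives $J(tu)\le C_1t^2-C_2t^{p-2}$ for small $t>0$, with $C_2>0$. As $p<4$, we conclude that $-\infty<m_c<0$.

\subsection{Existence of a local minimizer}
\begin{proof}[Proof of Theorem \ref{t1}]
Take a minimizing sequence $u_n\in S_c$ for $m_c$. Replacing $u_n$ by the Schwarz rearrangement of $|u_n|$, we may assume it nonnegative, radial and non-increasing. A subsequence converges weakly in $H^1_r$ to some $u_c$ with the same three properties. We have $\|u_c\|_2\le c$, $\|\nabla u_c\|_2^2\le\rho$ and $\limsup\|\nabla(u_n-u_c)\|_2^2\le\rho$. Lemma \ref{conv}(ii) yields $I(u_c)\le m_c<0$, so $\int F(u_c)>0$ and
\[
m_c\le J(u_c)\le I(u_c)\le m_c .
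\]
The equality $J(u_c)=I(u_c)$ forces $\|u_c\|_2=c$, and \eqref{barrier} forces $\|\nabla u_c\|_2^2<\rho$. Thus $u_c$ is a local minimizer of $J$ in $H^1$, hence of $I|_{S_c}$. By \eqref{dJ} it solves \eqref{P} with $\lambda_c>0$.
\end{proof}

\subsection{Normalized ground state solution}
The following bound will also be applied to weak limits of Palais--Smale sequences.

\begin{lemma}\label{gs}
Assume \f3. If $\|u\|_2\le c$ and $\int f(u)u\le\|\nabla u\|_2^2+2\int F(u)$, then $I(u)\ge m_c$.
\end{lemma}

\begin{proof}
We may suppose $I(u)<0$. By \eqref{L}, $4\int F(u)\le\|\nabla u\|_2^2+Lc^2$, that is, $\|\nabla u\|_2^2\le4I(u)+Lc^2$. Hence $\|\nabla u\|_2^2<\rho$ and $I(u)\ge J(u)\ge m_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A critical point $u$ of $I|_{S_c}$ solves $-\Delta u+\lambda u=f(u)$ for some $\lambda\in\R$. It therefore satisfies the Pohozaev identity $\lambda c^2=2\int F(u)$; see \cite[Appendix B]{Wi}. Testing the equation with $u$ gives $\int f(u)u=\|\nabla u\|_2^2+2\int F(u)$, and Lemma \ref{gs} applies.
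\end{proof}

\section{Normalized mountain pass solution}\label{s4}

\noindent In this section we assume \f1--\f3 and \fs.

\subsection{Mountain pass geometry}
By \f2, $J(tu_c)\to-\infty$ as $t\to+\infty$, so $\Gamma_c\neq\emptyset$ by \eqref{Pi}. Every path in $\Gamma_c$ ends below the level $m_c$, and so it must cross $\{\|\nabla u\|_2^2=\rho\}$. Hence $M_c>0$ by \eqref{barrier}.

\begin{lemma}\label{PS}
There is a sequence $u_n\in H^1_r$ such that
\[
\|u_n\|_2\to c,\qquad J(u_n)\to M_c,\qquad J'(u_n)\to0\ \text{ in }(H^1_r)^*.
\]
\end{lemma}

\begin{proof}
Let $\Phi(u):=\chi(\|u\|_2^2)J(u)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[c^2/4,\infty)$. Then $\Phi\in C^1(H^1_r)$, and $\Phi=J$ near $S_{r,c}$. If the lemma fails, (C) applies with $S=S_{r,c}$, $d=M_c$, $\varepsilon=\delta^2$ and every small $\delta$. Take $\delta<c/4$ with $2\varepsilon<M_c$, and $\gamma\in\Gamma_c$ with $I\circ\gamma\le M_c+\varepsilon$. The endpoints of $\gamma$ have negative energy, so $\eta$ fixes them. Then $\Pi\circ\eta\circ\gamma\in\Gamma_c$, and by \eqref{Pi} we have $I\le M_c-\varepsilon$ along this path. This contradicts the definition of $M_c$.
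\end{proof}

\subsection{Estimate of the mountain pass level}

\begin{proposition}\label{level}
$M_c<m_c+2\pi/\alpha_0$.
\end{proposition}

\begin{proof}
Let $0\le W\in H^1$. The equation for $u_c$ and $\lambda_c>0$ give $\int\nabla u_c\cdot\nabla W\le\|f(u_c)\|_2\|W\|_2$. Moreover $F(u_c+W)\ge F(u_c)$ and $c^2/\|u_c+W\|_2^2\ge1-2\|W\|_2/c$. Therefore
\begin{equation}\label{add}
J(u_c+W)\le m_c+\frac12\|\nabla W\|_2^2+C\|W\|_2,\qquad C:=\|f(u_c)\|_2+\frac2c\int F(u_c).
\end{equation}

Put $a:=\inf_{B_1}u_c>0$. For $s>\max\{1,a\}$ set
\[
R:=s^{-3},\qquad r:=R\,e^{-\alpha_0s(s-a)/2}.
\]
Let $W_s$ be the continuous function which equals $s-a$ on $B_r$, vanishes outside $B_R$ and is harmonic in between. Then
\[
\frac12\|\nabla W_s\|_2^2=\frac{\pi(s-a)^2}{\log(R/r)}=\frac{2\pi}{\alpha_0}\Big(1-\frac as\Big),\qquad \|W_s\|_2\le\sqrt\pi\,Rs=\frac{\sqrt\pi}{s^2}.
\]
By \eqref{add}, for all large $s$,
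\begin{equation}\label{segment}
\max_{0\le t\le1}J(u_c+tW_s)\le m_c+\frac{2\pi}{\alpha_0}-\frac{2\pi a}{\alpha_0s}+\frac{C\sqrt\pi}{s^2}<m_c+\frac{2\pi}{\alpha_0}.
\end{equation}
On the other hand, $u_c+W_s\ge s$ on $B_r$, whence
\[
\int F(u_c+W_s)\ge\pi r^2F(s)=\pi s^{-6}F(s)\,e^{-\alpha_0s^2+\alpha_0as}.
\]
By \fs{} with $\varepsilon=\alpha_0a/2$, the right-hand side is unbounded as $s\to\infty$. Since $u_c+W_s$ stays bounded in $H^1$, there are arbitrarily large $s$ with $J(u_c+W_s)<2m_c$. For such $s$ the path $t\mapsto\Pi(u_c+tW_s)$ belongs to $\Gamma_c$, and \eqref{segment} concludes the proof.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{comp}
The sequence of Lemma \ref{PS} has a subsequence converging in $H^1_r$ to a nonnegative function.
\end{lemma}

\begin{proof}
By \eqref{dJ} and \eqref{L},
\[
4J(u_n)-J'(u_n)u_n=\|\nabla u_n\|_2^2+\frac{c^2}{\|u_n\|_2^2}\int\big(f(u_n)u_n-6F(u_n)\big)\ge\|\nabla u_n\|_2^2-Lc^2 .
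\]
So $u_n$ is bounded in $H^1$. The bounds on $J(u_n)$ and $J'(u_n)u_n$ then bound $\int F(u_n)$ and $\int f(u_n)u_n$. Along a subsequence, $u_n\to u$ weakly in $H^1_r$ and a.e., with $\|u\|_2\le c$. Lemma \ref{conv}(i) gives $\int F(u_n)\to\int F(u)$, and hence $\lambda(u_n)\to\lambda:=2c^{-2}\int F(u)\ge0$.

From $J'(u_n)u^+\to0$ and Fatou's lemma we get
\begin{equation}\label{fatou}
\int f(u)u\le\lim\int f(u_n)u^+=\|\nabla u^+\|_2^2+\lambda\|u^+\|_2^2 .
\end{equation}
The right-hand side is at most $\|\nabla u\|_2^2+2\int F(u)$, so $I(u)\ge m_c$ by Lemma \ref{gs}. Using Proposition \ref{level}, we obtain
\begin{equation}\label{defect}
\lim\frac12\|\nabla(u_n-u)\|_2^2=M_c-I(u)\le M_c-m_c<\frac{2\pi}{\alpha_0}.
\end{equation}
Thus $\int f(u_n)u_n\to\int f(u)u$ by Lemma \ref{conv}(ii). Now $J'(u_n)u_n\to0$ and \eqref{fatou} yield
\[
\lim\|\nabla u_n\|_2^2+\lambda c^2=\int f(u)u\le\|\nabla u^+\|_2^2+\lambda\|u^+\|_2^2 .
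\]
Since $\|\nabla u^+\|_2\le\|\nabla u\|_2\le\lim\|\nabla u_n\|_2$ and $\|u^+\|_2\le c$, it follows that $u\ge0$, that $\nabla u_n\to\nabla u$ in $L^2$, and that $\lambda(c^2-\|u\|_2^2)=0$. By \eqref{defect}, $I(u)=M_c>0$, so $u\ne0$ and $\lambda>0$. Therefore $\|u\|_2=c$, and $u_n\to u$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The limit $\bar u_c$ given by Lemma \ref{comp} is nonnegative and lies in $S_{r,c}$. It satisfies $I(\bar u_c)=M_c$ and $J'(\bar u_c)=0$ on $H^1_r$. By \eqref{dJ} it solves \eqref{P} with $\bar\lambda_c=\lambda(\bar u_c)>0$. The energy inequalities follow from $m_c<0<M_c$ and Proposition \ref{level}.
\end{proof}

\subsection{The mountain pass solution as $c\to0^+$}

\begin{proof}[Proof of Theorem \ref{t4}]
Fix $\sigma\in(\rho,4\pi/\alpha_0)$. For small $c$, \eqref{low} shows that $I>0$ on $S_c\cap\{\rho\le\|\nabla u\|_2^2\le\sigma\}$. Every path in $\Gamma_c$ must then cross $\{\|\nabla u\|_2^2=\sigma\}$, so that
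\[
\frac\sigma2-K_\sigma c^2\le M_c<\frac{2\pi}{\alpha_0}.
\]
As $\sigma$ is arbitrary, $M_c\to2\pi/\alpha_0$. From $I(\bar u_c)=M_c$ and $J'(\bar u_c)\bar u_c=0$ we have
\[
\|\nabla\bar u_c\|_2^2=2M_c+2\int F(\bar u_c),\qquad \int f(\bar u_c)\bar u_c=2M_c+4\int F(\bar u_c).
\]
By the second identity and \eqref{eps}, $(1-4\varepsilon)\int F(\bar u_c)\le2\varepsilon M_c+C_\varepsilon c^2$ for every $\varepsilon>0$. Hence $\int F(\bar u_c)\to0$, and the two remaining limits follow.
\end{proof}

\end{document}
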